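\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{P}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the recognition of monomial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite solvable group.
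It is an old problem to tell from the structure of $G$ whether all its irreducible characters are monomial.
We will show that deciding this is $\PiTwo$-hard, already for $\{2,7\}$-groups of Fitting height at most three.
Hence, unless $\NP=\coNP$, neither the monomial nor the non-monomial groups are characterized by certificates which can be checked in polynomial time.
We also show that for every set $\pi$ of primes, either all $\pi$-groups are monomial or the problem is $\coNP$-hard for permutation $\pi$-groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout this paper, groups are finite and characters are complex.
Let $G$ be a group and $\Irr(G)$ be the set of its irreducible characters.

\begin{defn}
A character of $G$ is \emph{monomial} if it is induced from a linear character of a subgroup.
The group $G$ is an \emph{M-group} if every $\chi\in\Irr(G)$ is monomial.
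\end{defn}

Taketa proved in \cite{Ta} that M-groups are solvable.
In the other direction, a group with an abelian normal subgroup and supersolvable quotient is an M-group, and Price described the minimal non-M-groups in \cite{Pr} by means of symplectic modules.
However, Dade showed that every solvable group embeds in an M-group (see \cite[V.18]{Hu}), and Dade \cite{Da1} and van der Waall \cite{vdW} found an M-group with a normal subgroup which is not an M-group.
Thus M-groups cannot be described by excluding subgroups, or even normal subgroups, and it is a long-standing problem to find a usable group-theoretic characterization of them.
Parks gave in \cite{Pa} a characterization which does not mention characters.
It counts equivalence classes of pairs of subgroups, so it does not provide a short test.

We consider the following precise form of the problem.
A solvable group $G$ can be given by a polycyclic presentation, whose length is polynomial in $\log|G|$.
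Is there a condition, verifiable in polynomial time, on a polynomial amount of data in $G$ (elements, subgroups, sections, modules and so on), such that $G$ is an M-group if and only if such data exist?
Is there one for $G$ not to be an M-group?
The first question asks whether the recognition of M-groups is in $\NP$, and the second whether it is in $\coNP$.
We know of no earlier lower bound for this recognition problem.

Our main result is the following.

\begin{thm}
\label{main}
Let $q$ be an odd prime such that $2$ has odd order modulo $q$, for example $q=7$.
It is $\PiTwo$-hard to decide whether a group given by a polycyclic presentation is an M-group.
This holds already for $\{2,q\}$-groups of Fitting height at most $3$ and derived length at most $4$ with abelian Sylow $q$-subgroups.
\end{thm}

\begin{cor}
\label{nochar}
Unless $\NP=\coNP$, both questions above have negative answers.
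\end{cor}

Our groups are modelled on the example of order $2^9\cdot 7$ in \cite{Da1} and \cite{vdW}.
In that example an involution interchanges the two invariant Lagrangian subspaces of a symplectic module, and a subgroup from which a faithful character is induced monomially has to avoid this involution.
We impose many conditions of this kind at once, and let them interact through a second symplectic space.
Then the choice of a character plays the role of a universal quantifier, and the choice of an inducing subgroup plays the role of an existential one.

The main difficulty is that a character can prescribe part of the inducing subgroup.
In a direct encoding of a Boolean formula, the characters would fix the existential variables as well as the universal ones, and only one quantifier would survive.
We arrange that whenever a character rules out an existential choice, it makes another harmless choice available.

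For other primes we obtain a dichotomy, which holds even for permutation groups.

\begin{thm}
\label{primes}
Let $\pi$ be a set of primes.
\begin{enumerate}
\item Suppose that $|\pi|\leq 1$, or that $2\notin\pi$ and $p$ has odd order modulo $r$ for all distinct $p,r\in\pi$.
Then every $\pi$-group is an M-group.
\item In all other cases, it is $\coNP$-hard to decide whether a metanilpotent $\pi$-group, given by generating permutations, is an M-group.
\end{enumerate}
\end{thm}

Part (i) is a standard consequence of the structure of primitive linear groups, and is included to show that (ii) is sharp.
We also show in Theorem \ref{lagr} that, in groups of odd order, it is $\NP$-hard to decide whether a single fully ramified character is monomial.

Huang and Hua proved in \cite{HH} that in an M-group of odd order and Fitting height at most $3$, every primitive character which induces irreducibly is linear.
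In such a group one cannot make a wrong choice when searching for an inducing subgroup.
Theorem \ref{main} shows that for even order and the same Fitting height, this search is essential.
We do not prove a matching upper bound for all solvable groups, and we do not know whether the problem is $\PiTwo$-hard for groups of odd order.

The paper is organized as follows.
In \S\ref{prelim}, we collect the facts which we use.
In \S\ref{groups}, we attach a group to a graph with a family of vertex sets.
In \S\ref{admissible}, we relate the monomial characters of this group to isotropic subspaces.
In \S\ref{graph}, we attach a graph to a quantified Boolean formula.
Theorem \ref{main} is proved in \S\ref{mainproof}.
In \S\ref{other}, we treat the other sets of primes and fully ramified characters.

\section{Notation and Preliminaries}
\label{prelim}

\subsection{Characters}

We use the Clifford correspondence \cite[Theorem 6.11]{Is} and the following facts.

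\begin{prop}
\label{facts}
\begin{enumerate}
\item Let $N$ be normal in $G$, and let $\omega$ be a character of $G$ with $\omega|_N$ irreducible.
Then $\beta\mapsto\omega\beta$ is a bijection from $\Irr(G/N)$ onto the set of irreducible characters of $G$ over $\omega|_N$ \cite[Corollary 6.17]{Is}.
\item A group with an abelian normal subgroup and supersolvable quotient is an M-group \cite[Theorems 6.22 and 6.23]{Is}.
\item Let a $p'$-group $K$ act on a $p$-group $P$, and let $\lambda$ be a $K$-invariant irreducible character of a $K$-invariant normal subgroup.
Then some $\theta\in\Irr(P)$ over $\lambda$ is $K$-invariant \cite[Theorem 13.28]{Is}.
Every $K$-invariant $\theta\in\Irr(P)$ extends to $P\rtimes K$ \cite[Corollary 8.16]{Is}.
\end{enumerate}
\end{prop}

Suppose that $\chi=\Ind_H^G\mu$ is irreducible and $\mu$ is linear.
Then $H$ contains the center of $G$, and $\mu$ agrees there with the central character of $\chi$.
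Moreover $\ker\chi\subset\ker\mu$, so a character of a quotient of $G$ is monomial if and only if its inflation to $G$ is monomial.

\subsection{Alternating forms}

A subspace $L$ of a space with an alternating form is \emph{isotropic} if $L\subset L^\perp$.
It is maximal isotropic if and only if $L=L^\perp$.
When the form is nondegenerate, such a subspace is called \emph{Lagrangian}.

Let $P$ be a $p$-group and $Z$ be a central subgroup with $V=P/Z$ elementary abelian.
A character $\lambda\in\Irr(Z)$ defines the alternating form $(xZ,yZ)\mapsto\lambda([x,y])$ on $V$.
For a subspace $L$ of $V$, we write $P_L$ for its inverse image in $P$.

\begin{lem}
\label{classtwo}
\begin{enumerate}
\item If $L$ is maximal isotropic, then every irreducible character of $P_L$ over $\lambda$ is linear, and its stabilizer in $P$ is $P_L$.
Hence every irreducible character of $P$ over $\lambda$ is induced from a linear character of $P_L$.
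\item If a linear character of $P_L$ over $\lambda$ induces irreducibly to $P$, then $L$ is maximal isotropic.
\end{enumerate}
\end{lem}

\begin{proof}
If $L$ is isotropic, then $P_L/\ker\lambda$ is abelian.
Conversely, if $P_L$ has a linear character $\mu$ over $\lambda$, then $L$ is isotropic.
We have $\mu(g^{-1}xg)=\mu(x)\lambda([x,g])$ for $x\in P_L$ and $g\in P$, so the stabilizer of $\mu$ is $P_{L^\perp}$.
Both assertions follow by Clifford theory.
\end{proof}

\subsection{Decision problems}

For polycyclic presentations we refer to \cite[Chapter 8]{HEO}.
All our presentations are consistent, and hardness refers to polynomial-time many-one reductions.
The class $\PiTwo$ contains $\NP$ and $\coNP$.
By \cite{St} and \cite{Wr}, it is $\PiTwo$-complete to decide the truth of a sentence
\[
	\forall X_1\cdots\forall X_m\,\exists Y_1\cdots\exists Y_n\ \Phi,
\]
where $\Phi$ is a conjunction of clauses with at most three literals each.
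We call the $X_i$ and their negations \emph{universal}, and the $Y_i$ and their negations \emph{existential}.

\begin{defn}
A conjunction of clauses is \emph{sparse} if
\begin{enumerate}
\item each clause has one, two or three literals, with distinct variables,
\item each variable occurs in at most three clauses,
\item two different clauses have at most one variable in common.
\end{enumerate}
A sentence as above is \emph{sparse} if $\Phi$ is sparse and each universal literal occurs in $\Phi$ exactly once.
\end{defn}

\begin{lem}
\label{sparse}
Satisfiability of sparse formulas is $\NP$-hard.
Truth of sparse sentences is $\PiTwo$-hard.
\end{lem}

\begin{proof}
We use the usual copying of variables, as in \cite{To}.
Delete repeated literals and the clauses containing complementary literals.
For each universal variable $X$, replace $X$ in $\Phi$ by a new existential variable $Y$, and add the clauses $\neg X\vee Y$ and $X\vee\neg Y$.
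Next, let $Y$ be an existential variable with $l$ occurrences.
Take $l'=\max(l,3)$ new existential variables $Y^{(i)}$, $i\in\Z/l'\Z$, replace the occurrences of $Y$ by distinct ones among them, and add the clauses $\neg Y^{(i)}\vee Y^{(i+1)}$.
The resulting sentence is sparse and has the same truth value.
For $m=0$, this reduces $3$-satisfiability to satisfiability of sparse formulas.
\end{proof}

\section{The Groups $G(\Gamma,\Ccal)$}
\label{groups}

Until the end of \S\ref{mainproof}, we fix $q$ as in Theorem \ref{main}.
Let $k=\F_2(\zeta)$, where $\zeta$ has order $q$, and let $\Tr$ be the trace from $k$ to $\F_2$.
The assumption on $q$ means that $-1$ is not a power of $2$ modulo $q$.

Let $\Gamma$ be a finite simple graph with vertex set $I$, and let $\Ccal$ be a nonempty family of pairwise disjoint nonempty subsets of $I$.
Let $\Omega$ be the $\F_2$-space with basis $e_i,e_i^*$ ($i\in I$).
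We define a nondegenerate alternating form on $\Omega$ as follows:
$\langle e_i,e_j\rangle=1$ exactly when $i$ and $j$ are adjacent, $\langle e_i,e_j^*\rangle=1$ exactly when $i=j$, and $\langle e_i^*,e_j^*\rangle=0$.
For $J\subset I$, put $e_J=\sum_{i\in J}e_i$.

Choose a bilinear form $b$ with $b(x,y)+b(y,x)=\langle x,y\rangle$.
Let $R$ be the central extension of $\Omega$ by a group $\langle z'\rangle$ of order $2$ defined by the cocycle $b$.
Let $x\in\Omega$ act on $T=(\Z/q\Z)^I$ by multiplying the $i$th coordinate by $(-1)^{\langle e_i,x\rangle}$, and put
\[
	D=T\rtimes R.
\]

Let $\Delta$ be the set of the vectors $\delta\in\{0,1,-1\}^I$ whose support belongs to $\Ccal$.
The group $\Omega$, and hence $R$, acts on $\Delta$ by the same sign changes.
For $t\in T$, put $\delta(t)=\sum_i\delta_it_i$.
Then $(x\delta)(xt)=\delta(t)$.
A subset $\Sigma\subset\Delta$ is a \emph{transversal} if $\Delta$ is the disjoint union of $\Sigma$ and $-\Sigma$.

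Let $E$ be the group generated by a central involution $z$ and copies $U_\delta=\{u_\delta(a)\mid a\in k\}$ of the additive group of $k$, for $\delta\in\Delta$, with the relations
\[
	[u_\delta(a),u_{-\delta}(a')]=z^{\Tr(aa')},\qquad [U_\delta,U_{\delta'}]=1\quad(\delta'\neq-\delta).
\]
It is extraspecial of order $2|k|^{|\Delta|}$.
For $\Sigma\subset\Delta$, let $U_\Sigma$ be the subgroup generated by the $U_\delta$ with $\delta\in\Sigma$.
The group $D$ acts on $E$, fixing $z$, by
\[
	tu_\delta(a)t^{-1}=u_\delta(\zeta^{\delta(t)}a),\qquad ru_\delta(a)r^{-1}=u_{r\delta}(a)\qquad(t\in T,\ r\in R).
\]

\begin{defn}
We put $\tilde G=E\rtimes D$ and $G(\Gamma,\Ccal)=\tilde G/\langle zz'\rangle$.
\end{defn}

\begin{lem}
\label{weights}
The images of the $U_\delta$ in $E/\langle z\rangle$ are nontrivial, simple and pairwise non-isomorphic $\F_2T$-modules.
\end{lem}

\begin{proof}
They are nontrivial and simple, since $T$ acts on each of them through $\langle\zeta\rangle$ and $k=\F_2(\zeta)$.
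If $U_\delta\cong U_{\delta'}$, then comparing the characters of $T$ which occur over $k$, we have $\delta'\equiv2^l\delta\pmod q$ for some $l$.
The nonzero coordinates are $\pm1$, so $2^l\equiv\pm1$.
By the assumption on $q$, we obtain $2^l\equiv1$ and $\delta'=\delta$.
\end{proof}

The group $E$ has a unique irreducible representation in which $z$ acts as $-1$, and its degree is $|k|^{|\Delta|/2}$.
We need an explicit extension of it.

\begin{lem}
\label{extension}
This representation extends to a representation $W$ of $\tilde G$ in which $z'$ acts trivially, with the following property.
For each transversal $\Sigma$ there is a nonzero vector $\phi_\Sigma\in W$, fixed by $U_\Sigma$ and $T$, such that $r\phi_\Sigma=\phi_{r\Sigma}$ for all $r\in R$.
\end{lem}

\begin{proof}
Put $\psi(a)=(-1)^{\Tr(a)}$.
On the space $W_0$ of functions $k\to\C$, define
\begin{align*}
	(u_+(a)\phi)(y)&=\phi(y+a),& (u_-(a)\phi)(y)&=\psi(ay)\phi(y),\\
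	(d\phi)(y)&=\phi(\zeta^{-1}y),& (w\phi)(y)&=|k|^{-1/2}\sum_{y'\in k}\psi(yy')\phi(y').
\end{align*}
Then $[u_+(a),u_-(a')]=\psi(aa')$ and
\[
	du_\pm(a)d^{-1}=u_\pm(\zeta^{\pm1}a),\quad wu_\pm(a)w^{-1}=u_\mp(a),\quad w^2=1,\quad wdw^{-1}=d^{-1}.
\]
Let $\phi_+$ be the constant function $|k|^{-1/2}$ and $\phi_-$ be the characteristic function of $\{0\}$.
The vector $\phi_\pm$ is fixed by $d$ and by all $u_\pm(a)$, and $w$ interchanges $\phi_+$ and $\phi_-$.

Fix a transversal $\Sigma_0$ and put $W=\bigotimes_{\delta\in\Sigma_0}W_0$.
Let $u_{\pm\delta}(a)$ act as $u_\pm(a)$ on the factor indexed by $\delta\in\Sigma_0$.
This is a representation of $E$ of degree $|k|^{|\Delta|/2}$ in which $z$ acts as $-1$, so it is the given one.
The wreath product $\langle d,w\rangle\wr\Sym(\Sigma_0)$ acts on $W$ and normalizes $E$.
Conjugation maps it isomorphically onto the group of all automorphisms of $E$ of the form
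\[
	u_\delta(a)\mapsto u_{\sigma(\delta)}(\zeta^{n_\delta}a),
\]
where $\sigma$ is a permutation of $\Delta$ commuting with $-1$ and $n_{-\delta}=-n_\delta$ in $\Z/q\Z$.
The group $D$ acts on $E$ by such automorphisms.
Therefore we obtain a homomorphism from $D$ to the wreath product, trivial on $z'$, and hence an action of $\tilde G$ on $W$.
We take for $\phi_\Sigma$ the tensor product whose factor at $\delta\in\Sigma_0$ is $\phi_+$ if $\delta\in\Sigma$, and $\phi_-$ otherwise.
It has the required properties by the formulas above.
\end{proof}

We write $\omega$ for the character of $W$.

\section{Admissible Subspaces}
\label{admissible}

\begin{defn}
A subspace $L$ of $\Omega$ is \emph{admissible} if every $C\in\Ccal$ contains a subset $J$ of odd cardinality with $e_J\in L^\perp$.
\end{defn}

\begin{lem}
\label{transversal}
A subspace $L$ is admissible if and only if it stabilizes a transversal.
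\end{lem}

\begin{proof}
The map $\delta\mapsto-\delta$ permutes the $L$-orbits in $\Delta$.
Hence $L$ stabilizes a transversal if and only if no $x\in L$ maps any $\delta$ to $-\delta$.
This means that for each $C\in\Ccal$, the linear system
\[
	\langle e_i,x\rangle=1\qquad(i\in C)
\]
has no solution $x\in L$.
It has no solution exactly when the sum of some of its equations reads $0=1$ on $L$, that is, when $e_J\in L^\perp$ for some $J\subset C$ of odd cardinality.
\end{proof}

\begin{lem}
\label{induce}
Suppose that $L$ stabilizes a transversal $\Sigma$, and let $\nu$ be a linear character of $TR_L$.
Put $H=\langle z\rangle U_\Sigma TR_L$.
Then $\nu$ extends to a linear character $\mu$ of $H$ which is trivial on $U_\Sigma$ and satisfies $\mu(z)=-1$, and we have
\[
	\Ind_H^{\tilde G}\mu=\omega\cdot\Ind_{TR_L}^D\nu.
\]
\end{lem}

\begin{proof}
By Lemma \ref{extension}, the line $\C\phi_\Sigma$ affords a linear character $\mu_0$ of $H$, trivial on $U_\Sigma TR_L$, with $\mu_0(z)=-1$.
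The restriction of $\omega$ to $ETR_L$ is irreducible of degree $|ETR_L:H|$, so it is induced from $\mu_0$ by Frobenius reciprocity.
We inflate $\nu$ to $ETR_L$ and put $\mu=\mu_0\cdot\nu|_H$.
Then $\mu$ induces $\omega|_{ETR_L}\cdot\nu$, and inducing further to $\tilde G$ gives the formula.
\end{proof}

Let $\Irr^-(D)$ be the set of $\beta\in\Irr(D)$ with $\beta(z')=-\beta(1)$.
For $\beta\in\Irr^-(D)$, choose a linear constituent $\tau$ of $\beta|_T$.
The \emph{support} of $\beta$ is the set of $i\in I$ such that $\tau$ is nontrivial on the $i$th factor of $T$.
It does not depend on $\tau$, since $R$ acts by sign changes.
Every subset of $I$ is the support of some $\beta\in\Irr^-(D)$, as we see by inducing characters of $T\times\langle z'\rangle$.
For $S\subset I$, put
\[
	\Omega_S=\{x\in\Omega\mid\langle e_i,x\rangle=0\text{ for all }i\in S\}.
\]

\begin{lem}
\label{charD}
Let $\beta\in\Irr^-(D)$ have support $S$, and let $L$ be any maximal isotropic subspace of $\Omega_S$.
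Then $\beta$ is induced from a linear character of $TR_L$.
\end{lem}

\begin{proof}
The stabilizer of $\tau$ in $D$ is $TR_{\Omega_S}$, and $\tau$ extends to it trivially on $R_{\Omega_S}$.
The Clifford correspondent of $\beta$ is the product of this extension with an irreducible character of $R_{\Omega_S}$ in which $z'$ acts as $-1$.
We apply Lemma \ref{classtwo} (i) to the latter character.
\end{proof}

\begin{prop}
\label{sufficient}
Suppose that for every $S\subset I$, some maximal isotropic subspace of $\Omega_S$ is admissible.
Then $G(\Gamma,\Ccal)$ is an M-group.
\end{prop}

\begin{proof}
Let $\chi\in\Irr(\tilde G)$ have $zz'$ in its kernel.
If $z$ and $z'$ act trivially, then $\chi$ is a character of $(E/\langle z\rangle)\rtimes(T\rtimes\Omega)$.
Since $T\rtimes\Omega$ is supersolvable, $\chi$ is monomial by Proposition \ref{facts} (ii).

Otherwise, both act as $-1$, and $\chi=\omega\beta$ with $\beta\in\Irr^-(D)$ by Proposition \ref{facts} (i).
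Let $S$ be the support of $\beta$ and $L$ be an admissible maximal isotropic subspace of $\Omega_S$.
Then $\chi$ is monomial by Lemmas \ref{charD}, \ref{transversal} and \ref{induce}.
\end{proof}

\begin{prop}
\label{necessary}
Suppose that $G(\Gamma,\Ccal)$ is an M-group.
Let $S\subset I$ be a set of pairwise non-adjacent vertices.
Then there is an admissible Lagrangian subspace of $\Omega$ which contains $e_i$ for all $i\in S$.
\end{prop}

\begin{proof}
Take $\beta\in\Irr^-(D)$ with support $S$, and put $\chi=\omega\beta$.
The $e_i$ with $i\in S$ span an isotropic subspace, so $\Omega_S$ contains a Lagrangian subspace of $\Omega$.
By Lemma \ref{charD}, we have
\begin{equation}
\label{degree}
	\chi(1)=|k|^{|\Delta|/2}|\Omega|^{1/2}.
\end{equation}
The character $\chi$ is irreducible and trivial on $zz'$, so $\chi=\Ind_H^{\tilde G}\mu$ with $\mu$ linear.
Then $z,z'\in H$ and $\mu(z)=\mu(z')=-1$.

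We determine $H$.
Its index is a power of $2$, so after conjugation we may assume that it contains the Sylow $q$-subgroup $T$.
The Frattini argument for the normal subgroup $H\cap ET=(H\cap E)T$ gives $H=(H\cap E)N_H(T)$.
By Lemma \ref{weights}, we have $C_E(T)=\langle z\rangle$, whence $N_{\tilde G}(T)=\langle z\rangle\times D$.
Thus $N_H(T)=\langle z\rangle TR_L$ for a subspace $L$ of $\Omega$.
By the same lemma, the $T$-invariant subgroup $H\cap E$ equals $\langle z\rangle U_\Sigma$ for a subset $\Sigma\subset\Delta$, and $L$ stabilizes $\Sigma$.

Since $\mu$ is linear, neither $z$ nor $z'$ is a commutator in $H$.
Therefore $\Sigma$ is disjoint from $-\Sigma$, and $L$ is isotropic.
Comparing
\[
	|\tilde G:H|=|k|^{|\Delta|-|\Sigma|}\,|\Omega:L|
\]
with \eqref{degree}, we see that $\Sigma$ is a transversal and $L$ is Lagrangian.
By Lemma \ref{transversal}, $L$ is admissible.

The character $\mu$ is trivial on $U_\Sigma=[U_\Sigma,T]$.
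Put $\nu=\mu|_{TR_L}$.
By Lemma \ref{induce}, we have $\omega\beta=\omega\cdot\Ind_{TR_L}^D\nu$, and so $\beta=\Ind_{TR_L}^D\nu$ by Proposition \ref{facts} (i).
Hence $\nu|_T$ is a constituent of $\beta|_T$.
It is fixed by $R_L$, so $L\subset\Omega_S$.
This means that $e_i\in L^\perp=L$ for all $i\in S$.
\end{proof}

\section{The Graph of a Sentence}
\label{graph}

Fix a sparse sentence $\Psi$ with at least one clause, and let $\Phi$ be its quantifier-free part.
An \emph{occurrence} is a pair consisting of a clause and one of its literals.
Two occurrences are \emph{opposite} if their literals are complementary.
Opposite occurrences lie in different clauses.
A universal occurrence is opposite to exactly one occurrence, and an existential occurrence is opposite to at most two.

We define the graph $\Gamma$ as follows.
\begin{enumerate}
\item For each universal occurrence $o$, there is a vertex $h_o$, and we put $J_o=\{h_o\}$.
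We join $h_o$ and $h_{o'}$ if $o$ and $o'$ are opposite.
\item For each existential occurrence $o$, there are a vertex $h_o$ and two vertices called the \emph{ports} of $o$.
Let $J_o$ be the set of these three vertices.
For each port $j$ of $o$, there is a further vertex $g_j$, its \emph{guard}, which we join to $j$ and to $h_o$.
\item For each pair of opposite existential occurrences, we choose a port of each and join these two ports.
We do this so that no port is chosen twice.
If a port $j$ is chosen, we call it \emph{matched} and write $j^*$ for the port joined to it.
\item For each matched port $j$, there is a vertex $s_j$, which we join to $g_j$.
\end{enumerate}
For a clause $c$, let $C_c$ consist of the elements of the sets $J_o$ for the occurrences $o$ in $c$, together with the vertices $s_{j^*}$ for the matched ports $j$ of these occurrences.
Note that $s_{j^*}$ is placed with $j$ and not with $j^*$.
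The sets $C_c$ are pairwise disjoint, contain no guards, and have at most $15$ elements each.
Let $\Ccal$ be the family of these sets.

\begin{prop}
\label{soundness}
If $G(\Gamma,\Ccal)$ is an M-group, then $\Psi$ is true.
\end{prop}

\begin{proof}
Fix truth values of the universal variables.
Let $S$ consist of all guards and of the vertices $h_o$ for the true universal occurrences $o$.
No two vertices in $S$ are adjacent, so we can take $L$ as in Proposition \ref{necessary}.
For each clause $c$, there is a set $J(c)\subset C_c$ of odd cardinality with $e_{J(c)}\in L^\perp=L$.
Since $L$ is isotropic, every vertex in $S$ has an even number of neighbors in $J(c)$.

Let $j$ be a port of an occurrence $o$ in $c$.
The neighbors of $g_j$ in $C_c$ are $j$ and $h_o$, so $j\in J(c)$ if and only if $h_o\in J(c)$.
If $j$ is matched, the only neighbor of $g_{j^*}$ in $C_c$ is $s_{j^*}$, so $s_{j^*}\notin J(c)$.
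Therefore $J(c)$ is a nonempty union of sets $J_o$.
We call the occurrences in this union \emph{selected}.

A selected universal occurrence $o$ in $c$ is true.
Indeed, otherwise the opposite occurrence $o'$ gives a vertex $h_{o'}\in S$ with exactly one neighbor in $J(c)$.
For distinct clauses $c$ and $c'$, the number of edges between $J(c)$ and $J(c')$ is the number of pairs of opposite selected occurrences in $c$ and $c'$.
It is even because $L$ is isotropic, and it is at most one because $\Phi$ is sparse.
Thus no two selected occurrences are opposite.
We can therefore give values to the existential variables so that all selected occurrences are true, and then $\Phi$ holds.
\end{proof}

\begin{prop}
\label{completeness}
If $\Psi$ is true, then $G(\Gamma,\Ccal)$ is an M-group.
\end{prop}

\begin{proof}
Let $S$ be an arbitrary set of vertices.
By Proposition \ref{sufficient}, it is enough to find an admissible maximal isotropic subspace of $\Omega_S$.

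We first choose truth values.
Let $o$ and $o'$ be the two occurrences of a universal variable.
If $S$ contains exactly one of $h_o$ and $h_{o'}$, we make the corresponding occurrence true.
Otherwise we choose the value of this variable arbitrarily.
Since $\Psi$ is true, we can then choose the existential variables so that $\Phi$ holds.

Call a clause $c$ \emph{free} if $C_c\cap S=\emptyset$.
For each free clause $c$, we define a set $J(c)\subset C_c$ of odd cardinality and a vector $v_c$ in the span of the $e_i$.

\emph{Case 1: there is a matched port $j\in C_c$ with $j^*\in S$.}
We choose such a port and put
\[
	J(c)=\{s_{j^*}\},\qquad v_c=e_{s_{j^*}}+e_{j^*}.
\]
The only neighbor of $s_{j^*}$ is $g_{j^*}$, and the neighbors of $j^*$ are $g_{j^*}$ and $j$.
Hence $\langle v_c,e_i\rangle=1$ only for $i=j$.
Since $c$ is free, $j\notin S$.

\emph{Case 2: there is no such port.}
We choose a true occurrence $o$ in $c$ and put
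\[
	J(c)=J_o,\qquad v_c=e_{J_o}.
\]
If $o$ is existential, each guard has zero or two neighbors in $J_o$.
Hence $\langle v_c,e_i\rangle=1$ only for $i=j^*$ with $j$ a matched port of $o$, and these vertices are not in $S$.
If $o$ is universal and $o'$ is opposite to it, then $\langle v_c,e_i\rangle=1$ only for $i=h_{o'}$.
Since $h_o\notin S$ and $o$ is true, our choice of truth values shows that $h_{o'}\notin S$.

In both cases, we have $v_c\in\Omega_S$, and $v_c-e_{J(c)}$ lies in the span of the $e_i$ with $i\in S$.

Next, we show that $\langle v_c,v_{c'}\rangle=0$ for distinct free clauses $c$ and $c'$.
Suppose that $c$ is in Case 1, with the port $j$.
The vector $v_{c'}$ is a sum of vectors $e_i$ with $i\in C_{c'}\cup S$, and $j$ is not in this set.
Hence $\langle v_c,v_{c'}\rangle=0$.
The same holds if $c'$ is in Case 1.
If both clauses are in Case 2, the two chosen occurrences are true and hence not opposite, so there is no edge between $J(c)$ and $J(c')$.

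Therefore all the $v_c$ lie in a maximal isotropic subspace $L$ of $\Omega_S$.
The space $L^\perp$ contains $L$ and all $e_i$ with $i\in S$.
Thus $e_{J(c)}\in L^\perp$ for every free clause $c$.
If $c$ is not free, then $e_{\{i\}}\in L^\perp$ for any $i\in C_c\cap S$.
Hence $L$ is admissible.
\end{proof}

\section{Proof of the main theorem}
\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Psi$ be a sparse sentence, and let $G=G(\Gamma,\Ccal)$ be the group attached to it.
By Propositions \ref{soundness} and \ref{completeness}, $G$ is an M-group if and only if $\Psi$ is true.
The group $G$ has the normal series
\[
	1\subset\langle z\rangle\subset E\subset ET\subset G
\]
with abelian factors.
Here $E$ and $G/ET\cong\Omega$ are $2$-groups, and $T$ is a Sylow $q$-subgroup.
Hence $G$ has the structure stated in the theorem.

The size of $I$ is linear in the length of $\Psi$, and $|\Delta|\leq2^{15}|\Ccal|$.
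Thus $\log|G|$ is linear in the length of $\Psi$.
Lifts of the basis of $\Omega$, the standard generators of $T$, $\F_2$-bases of the $U_\delta$, and $z$ form a polycyclic generating sequence of $G$.
The formulas in \S\ref{groups} give the normal form of a product of two elements in polynomial time.
Therefore the corresponding presentation can be written down in polynomial time, and the theorem follows from Lemma \ref{sparse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nochar}]
A $\PiTwo$-hard problem is both $\NP$-hard and $\coNP$-hard.
If it lies in one of these two classes, then they coincide.
\end{proof}

\section{Examples for other sets of primes}
\label{other}

In this section $p$ is an odd prime.
For an alternating bilinear map $B\colon V\times V\to Z$ of $\F_p$-spaces, let $P(B)$ be the set $V\times Z$ with the product
\[
	(v,a)(v',a')=\left(v+v',\ a+a'+\tfrac12B(v,v')\right).
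\]
A group acting on $V$ and preserving $B$ acts on $P(B)$, trivially on $Z$.

Suppose that $p$ has even order $2n$ modulo an odd prime $r$.
Write $\bar u=u^{p^n}$ for $u\in\F_{p^{2n}}$, and choose $\gamma\neq0$ with $\bar\gamma=-\gamma$.
The group of $r$th roots of unity acts irreducibly on $\F_{p^{2n}}$ and preserves the nondegenerate alternating form
\begin{equation}
\label{form}
	(u,v)\mapsto\Tr_{\F_{p^{2n}}/\F_p}(\gamma u\bar v).
\end{equation}

\subsection{Permutation groups}

The following criterion is a simple case of the relation between monomial characters and hyperbolic modules; compare \cite{Pr} and \cite{Da2}.

\begin{lem}
\label{criterion}
Let a nilpotent $p'$-group $K$ act on $V$, preserving $B$.
Then $G=P(B)\rtimes K$ is an M-group if and only if, for every linear form $c$ on $Z$, the form $c\circ B$ has a $K$-invariant maximal isotropic subspace.
\end{lem}

\begin{proof}
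Put $P=P(B)$, and identify linear forms on $Z$ with characters $\lambda$ of $Z$.
Let $\chi\in\Irr(G)$ lie over $\lambda$, and let $L$ be a $K$-invariant maximal isotropic subspace for $\lambda$.
Then $P_L$ is normal in $G$.
By Lemma \ref{classtwo}, a constituent $\mu$ of $\chi|_{P_L}$ is linear, and its stabilizer $G_\mu$ meets $P$ in $P_L$.
Thus $G_\mu/\ker\mu$ is a central extension of a group isomorphic to a subgroup of $K$.
It is nilpotent, so the Clifford correspondent of $\chi$ is monomial, and so is $\chi$.

Conversely, suppose that $G$ is an M-group and fix $\lambda$.
By Proposition \ref{facts} (iii), some $\theta\in\Irr(P)$ over $\lambda$ extends to $G$.
Write the extension as $\Ind_H^G\mu$ with $\mu$ linear.
The index of $H$ is a power of $p$, so we may assume $K\subset H$.
By the Mackey formula, $\theta$ is induced from $\mu|_{H\cap P}$.
Then $(H\cap P)/Z$ is $K$-invariant, and it is maximal isotropic by Lemma \ref{classtwo} (ii).
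\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
(i) Groups of prime power order are M-groups, so we may assume $2\notin\pi$.
Then $\pi$-groups are solvable by the Feit--Thompson theorem.
It is enough to show that a $\pi$-group $G$ with a faithful primitive character is abelian.

Suppose that it is not, and take a chief factor $V=N/Z(G)$, which is a simple $\F_pG$-module for some $p$.
All abelian normal subgroups of $G$ are central and cyclic, so commutators give a nondegenerate invariant alternating form on $V$.
In particular, $V$ is self-dual and $\dim V\geq2$.
Let $\varphi$ be the Brauer character of an absolutely irreducible constituent of $V$.
The constituents are Galois conjugate, so for some $l$ we have $\varphi(g^{-1})=\varphi(g^{p^l})$ for all $p$-regular $g$.
The order of $p$ modulo $|G|_{p'}$ is odd, and iterating this identity that many times shows that $\varphi$ is real.
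A group of odd order has only one real class, and hence only one real irreducible Brauer character.
Thus $\varphi$ is trivial, which contradicts $\dim V\geq2$.

(ii) We can choose an odd prime $p\in\pi$, a nilpotent $\pi$-group $K$ of order prime to $p$, and a simple $\F_pK$-module $U$ with a nondegenerate invariant alternating form $B_0$.
Indeed, if $2\in\pi$, we take the quaternion group $K\subset\SL_2(\F_p)$ of order $8$ and $U=\F_p^2$.
Otherwise we use \eqref{form}.

We reduce from unsatisfiability of sparse formulas, by way of the equivalence problem for monotone formulas as in \cite{BHR}.
A \emph{network} is a multigraph with two distinct terminals $s,t$, whose edges are labelled by literals.
Given a sparse formula $\Phi$, let $N_1$ consist of one path of length two from $s$ to $t$ for each variable $Y$, with labels $Y$ and $\neg Y$.
Let $N_2$ be a copy of $N_1$ together with one more chain from $s$ to $t$.
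This chain has one link for each clause, consisting of parallel edges labelled by the literals of the clause.
A set of literals connects the terminals in exactly one of $N_1$ and $N_2$ if and only if it meets every clause and contains no complementary pair.
Such a set exists if and only if $\Phi$ is satisfiable.

Let $c$ be a vector over $\F_p$ with a coordinate $c_0$ and a coordinate $c_\ell$ for each literal $\ell$.
For a network $N$, consider the quadratic form
\[
	Q_N(c)=c_0(x_s-x_t)^2+\sum_ec_{\ell(e)}\,y_e(x_{e^+}-x_{e^-})
\]
in variables $x_v$ indexed by the vertices and $y_e$ indexed by the edges.
Here $e^\pm$ are the ends of $e$, and $\ell(e)$ is its label.
Let $l_1,\ldots,l_\rho$ be a basis of the span of the linear forms $x_{e^+}-x_{e^-}$ with $c_{\ell(e)}\neq0$.
The sum over $e$ is $\sum_il_im_i$, where the $m_i$ are independent linear forms in the $y_e$.
If these edges connect the terminals, then $x_s-x_t$ is a combination of the $l_i$, and the first term can be absorbed by changing the $m_i$.
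Otherwise $x_s-x_t$ is independent of the $l_i$.
Hence $Q_N(c)$ is hyperbolic modulo its radical, except that it has an additional orthogonal summand $\langle c_0\rangle$ if $c_0\neq0$ and the terminals are not connected.

Let $Q(c)$ be the orthogonal sum of $Q_{N_1}(c)$ and $-Q_{N_2}(c)$, and let $X$ be its underlying space.
If $\Phi$ is satisfiable, then some $Q(c)$ has odd rank.
If not, then every $Q(c)$ is hyperbolic modulo its radical, because $\langle c_0,-c_0\rangle$ is hyperbolic.

Write $Q(c)=\sum_jc_jQ_j$, and let $b_j$ be the symmetric bilinear form of $Q_j$.
Put $V=U\otimes X$, $B=(B_0\otimes b_j)_j$ and $G=P(B)\rtimes K$.
If $Q(c)$ is hyperbolic modulo its radical, there is a subspace $X_0=X_0^\perp$ of $X$, and $U\otimes X_0$ is a $K$-invariant maximal isotropic subspace for $c\circ B$.
If $Q(c)$ has odd rank $\rho$, a maximal isotropic subspace for $c\circ B$ has codimension $\frac12\rho\dim U$.
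This is not a multiple of $\dim U$, so the subspace is not $K$-invariant.
By Lemma \ref{criterion}, $G$ is an M-group if and only if $\Phi$ is unsatisfiable.

Each literal labels at most five edges, so each $Q_j$ has rank at most $10$.
Keeping only the $j$th coordinate of $Z$ and factoring out the radical of $B_0\otimes b_j$, we obtain a quotient of $G$ of order at most $p|U|^{10}|K|$.
Each coordinate of $X$ gives a quotient $U\rtimes K$.
The regular actions of all these quotients together form a faithful permutation representation of $G$.
Its degree is linear in the length of $\Phi$, and it can be computed in polynomial time.
\end{proof}

\subsection{Fully ramified characters}

A character $\chi\in\Irr(G)$ is \emph{fully ramified} if $\chi(1)^2=|G:Z(G)|$.
It is then the only irreducible character over its central character.
It is monomial exactly when the associated nondegenerate cohomology class of $G/Z(G)$ has a Lagrangian subgroup in the sense of \cite{BGM}, which is always so for nilpotent groups.

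\begin{thm}
\label{lagr}
It is $\NP$-hard to decide, for a polycyclic presentation of a metanilpotent group of odd order whose faithful irreducible characters are fully ramified, whether these characters are monomial.
\end{thm}

\begin{proof}
We reduce from satisfiability of formulas $\Phi$ in which each clause has exactly three literals, with distinct variables.
Let $\Omega$ now be the symplectic $\F_3$-space with one hyperbolic pair $e_Y,e_{\neg Y}$ for each variable $Y$, and let $R$ be the $3$-group defined by its form.
Choose distinct odd primes $p_c\equiv2\pmod3$, one for each clause $c$.
By the prime number theorem for arithmetic progressions, they can be taken polynomially bounded.

For $c=\ell_1\vee\ell_2\vee\ell_3$, let $V_c$ be the orthogonal sum of four copies of $\F_{p_c^2}$ with the form \eqref{form}, indexed by the vectors $w=e_{\ell_1}\pm e_{\ell_2}\pm e_{\ell_3}$.
Fix $\zeta_c\in\F_{p_c^2}$ of order $3$, and let $x\in\Omega$ act on the copy indexed by $w$ as $\zeta_c^{\langle w,x\rangle}$.
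Let $P_c$ be the $p_c$-group defined by the form on $V_c$, and put
\[
	G=\Big(\prod_cP_c\Big)\rtimes R.
\]
A presentation of $G$ can be written down in polynomial time.
The center $Z$ of $G$ is the product of the centers of $R$ and of the $P_c$, and it is cyclic.
Let $\lambda$ be a faithful character of $Z$.
The irreducible character of $\prod_cP_c$ determined by $\lambda$ extends to $G$ by Proposition \ref{facts} (iii).
Multiplying it by a suitable faithful irreducible character of $R$, we obtain a fully ramified character $\chi$ over $\lambda$.
We show that $\chi$ is monomial if and only if $\Phi$ is satisfiable.

Suppose that $\chi=\Ind_H^G\mu$ with $\mu$ linear.
Then $|H:Z|=|G:H|$ and $H'\cap Z=1$.
Hence $H\cap P_c$ is the inverse image of a Lagrangian subspace $A_c$ of $V_c$, and after conjugation $R_L$ is a Sylow $3$-subgroup of $H$ for a Lagrangian subspace $L$ of $\Omega$.
Let $x\in L$.
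Since $V_c/A_c$ is dual to $A_c$ and $p_c\equiv2\pmod3$, the number $\dim[V_c,x]=2\dim[A_c,x]$ is divisible by $4$.
If all three numbers $\langle e_{\ell_i},x\rangle$ were nonzero, exactly one of the four numbers $\langle w,x\rangle$ would vanish, and this dimension would be $6$.
An $\F_3$-space is not a union of three proper subspaces, so $e_{\ell_i}\in L^\perp=L$ for some $i$.
Thus the literals $\ell$ with $e_\ell\in L$ meet every clause.
They contain no complementary pair, so $\Phi$ is satisfiable.

Conversely, let $L$ be spanned by the $e_\ell$ for the true literals $\ell$ of a satisfying assignment.
For each clause, the four vectors $w$ fall into two pairs, such that the members of a pair define equal or opposite linear forms on $L$.
In the sum of the two corresponding copies of $\F_{p_c^2}$, take the graph of $u\mapsto\varepsilon u$ with $\varepsilon\bar\varepsilon=-1$ in the first case, and the graph of $u\mapsto\bar u$ in the second.
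This gives an $L$-invariant Lagrangian subspace of each $V_c$.
Let $A$ be the product of their inverse images, and put $H=AR_L$.
The groups $A$ and $R_L$ are abelian of coprime orders, so $H'=[A,R_L]$ meets $Z$ trivially.
Therefore $\lambda$ extends to a linear character of $H$.
This induces a character of degree $\chi(1)$ over $\lambda$, which is $\chi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGM} N. Ben David, Y. Ginosar and E. Meir, \emph{Isotropy in group cohomology}, Bull. Lond. Math. Soc. \textbf{46} (2014), 587--599.
\bibitem{BHR} P. A. Bloniarz, H. B. Hunt III and D. J. Rosenkrantz, \emph{Algebraic structures with hard equivalence and minimization problems}, J. Assoc. Comput. Mach. \textbf{31} (1984), 879--904.
\bibitem{Da1} E. C. Dade, \emph{Normal subgroups of M-groups need not be M-groups}, Math. Z. \textbf{133} (1973), 313--317.
\bibitem{Da2} E. C. Dade, \emph{Monomial characters and normal subgroups}, Math. Z. \textbf{178} (1981), 401--420.
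\bibitem{HEO} D. F. Holt, B. Eick and E. A. O'Brien, \emph{Handbook of computational group theory} (Chapman \& Hall/CRC, 2005).
\bibitem{HH} Z. Huang and Z. Hua, \emph{Supermonomiality of odd-order M-groups}, arXiv:2612.24539, 2026.
\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I} (Springer, 1967).
\bibitem{Is} I. M. Isaacs, \emph{Character theory of finite groups} (Academic Press, 1976).
\bibitem{Pa} A. E. Parks, \emph{A group-theoretic characterization of M-groups}, Proc. Amer. Math. Soc. \textbf{94} (1985), 209--212.
\bibitem{Pr} D. T. Price, \emph{Character ramification and M-groups}, Math. Z. \textbf{130} (1973), 325--337.
\bibitem{St} L. J. Stockmeyer, \emph{The polynomial-time hierarchy}, Theoret. Comput. Sci. \textbf{3} (1976), 1--22.
\bibitem{Ta} K. Taketa, \emph{\"Uber die Gruppen, deren Darstellungen sich s\"amtlich auf monomiale Gestalt transformieren lassen}, Proc. Imp. Acad. Tokyo \textbf{6} (1930), 31--33.
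\bibitem{To} C. A. Tovey, \emph{A simplified NP-complete satisfiability problem}, Discrete Appl. Math. \textbf{8} (1984), 85--89.
\bibitem{vdW} R. W. van der Waall, \emph{On the embedding of minimal non-M-groups}, Indag. Math. \textbf{36} (1974), 157--167.
\bibitem{Wr} C. Wrathall, \emph{Complete sets and the polynomial-time hierarchy}, Theoret. Comput. Sci. \textbf{3} (1976), 23--33.
\end{thebibliography}

\end{document}
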